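\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=2cm, bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\TT}{\mathbf T_3^\pitchfork}

\begin{document}

\title{Characteristic Numbers as Invariants of an Unfolding\\ of the Polycycle ``Tears of the Heart''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the characteristic numbers $\lambda,\mu$ of the two saddles of the polycycle ``tears of the heart'' are invariants of the weak topological classification of its three-parameter unfoldings whenever $\ln\lambda/\ln\mu$ is irrational. This was previously known only under a Liouville-type condition that holds on a set of measure zero. The main tool is a two-parameter subfamily with two series of curves of sparkling saddle connections, whose intersections give a new explicit invariant. For a rational ratio we obtain an estimate. If the equivalence is continuous at the limit points of separatrices, no arithmetic assumption is needed.
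\end{abstract}

\section{Introduction}

\subsection{Tears of the heart}

The polycycle ``tears of the heart'' has two vertices, hyperbolic saddles $L$ and $M$, and three edges: a separatrix loop of $L$ (the \emph{tear}) and two connections between $L$ and $M$ (the \emph{heart}). The characteristic numbers $\lambda$ and $\mu$ of $L$ and $M$ are assumed to satisfy
\begin{equation}\label{eq:ineq}
\lambda<1,\qquad \nu:=\lambda^2\mu>1 .
\end{equation}
A separatrix of an exterior saddle $E$ winds onto the polycycle, and a separatrix of an interior saddle $I$ winds onto the tear in negative time. We denote by $\TT$ the class of transverse three-parameter unfoldings of such vector fields; see Section~\ref{sec:def}.

Ilyashenko, Kudryashov and Schurov~\cite{IKS} discovered that
\[
A=\frac{-\ln\lambda}{\ln\nu}
\]
is a topological invariant of these unfoldings. For irrational $A$, the work of Goncharuk and Kudryashov~\cite{GK} yields a second invariant, a phase shift $\tau$ defined modulo $\mathbb Z+A\mathbb Z$. They also conjectured that $\lambda$ and $\mu$ themselves are invariants of generic families. Ilyashenko, Minkov and Shilin~\cite{IMS} proved this for a residual set of families. For these families $A$ is irrational and satisfies a Liouville-type condition, and their coefficients form a set of measure zero.

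All these invariants come from the \emph{standard} one-parameter subfamily, in which the heart is preserved. For metrically typical families this source is exhausted: by~\cite{IMS2}, for almost all values of the coefficients the standard subfamily has no numerical invariants other than $A$ and $\tau$. In particular, it does not determine $\lambda$ and $\mu$. We show that the full family does.

\subsection{New invariants}

A tilde always marks the objects related to a second family $\tilde V$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $V,\tilde V\in\TT$ be weakly topologically equivalent. If $A$ is irrational, then $\lambda=\tilde\lambda$ and $\mu=\tilde\mu$.
\end{theorem}

Thus the conjecture holds for topologically and for metrically generic families at once. The theorem contains the main theorem of~\cite{IMS}, and it covers the Diophantine families of~\cite{IMS2}. It follows from the existence of a new invariant. Set
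\begin{equation}\label{eq:kappa}
\kappa(\lambda,\nu)=\min_{k\ge1}\Bigl(\lambda^k+\lambda(1-\lambda)\frac{\nu^k-\lambda^k}{\nu-\lambda}\Bigr),
\qquad K=\frac{-\ln\kappa(\lambda,\nu)}{\ln\nu}.
\end{equation}
For example, $\kappa=\lambda(2-\lambda)$ when $\nu\ge2-\lambda$.

\begin{theorem}\label{thm:K}
On each level curve of $A$, the number $K$ is a strictly monotone function of $\lambda$. If $V,\tilde V\in\TT$ are weakly topologically equivalent, then $A=\tilde A$, and
\begin{itemize}
\item[1)] $K=\tilde K$ if $A$ is irrational;
\item[2)] $|K-\tilde K|\le 2/q$ if $A$ is rational with denominator $q$.
\end{itemize}
\end{theorem}

The arithmetic assumption disappears if the equivalence has some continuity. Let $\operatorname{Sep}V$ be the set of pairs $(\alpha,w)$ such that the point $w$ lies on a separatrix of $v_\alpha$.

\begin{theorem}\label{thm:all}
Let $H$ be a weak equivalence between $V,\tilde V\in\TT$ that is continuous at every point of $\overline{\operatorname{Sep}V}\cap\{\alpha=0\}$. Then $\lambda=\tilde\lambda$ and $\mu=\tilde\mu$, whatever the value of $A$.
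\end{theorem}

\begin{remark}
The continuity in Theorem~\ref{thm:all} holds for strong equivalences, and for moderate equivalences as defined in Section~1.1 of the arXiv version of~\cite{IKS}. The definitions of moderate equivalence in~\cite{GK,IMS} do not take the closure. For them, as for the weak equivalence, we do not settle the case of rational $A$: we prove only the estimate of Theorem~\ref{thm:K}.
\end{remark}

\subsection{Sparkling saddle connections in a two-parameter subfamily}

We keep the connection from $L$ to $M$ and break the other two edges. This subfamily contains a sector $\Omega$, one side of which belongs to the standard subfamily. In $\Omega$, connections from $E$ to $L$ occur on curves $\cE_m$, and connections from $M$ to $I$ occur on curves $\cJ_n$. The indices count the turns of the separatrices. The curves start on the standard subfamily, at its bifurcation values $e_m$ and $i_n$.

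It is known that $e_m<i_n$ roughly when $m>An+\tau$. We prove that $\cE_m$ meets $\cJ_n$ roughly when $m>An+\tau-K$. Both relations are preserved by an equivalence, and so is the difference $K$ of the two thresholds.

The reason for the new threshold is as follows. On the standard subfamily the monodromy maps are close to power maps, and the substitution $(\lambda,\nu)\mapsto(\lambda^t,\nu^t)$ merely rescales the double-logarithmic chart. Inside $\Omega$ one has to estimate the \emph{difference} of two values of a Dulac map of $L$. This brings in the exponent $1-\lambda$, which destroys the scaling symmetry.

The rectifying charts and the comparison of two progressions used below come from~\cite{GK,IMS}. The monotonicity argument in Lemma~\ref{lem:curves} is adapted from~\cite{IKS,IMS2}.

\subsection{Definitions}\label{sec:def}

All vector fields and families are $C^\infty$-smooth, and the phase space is $S^2$. The characteristic number of a saddle is the modulus of the ratio of its negative eigenvalue to the positive one.

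\medskip
\textbf{Definition.} The class $\mathbf T$ consists of the vector fields with the following properties.
\begin{itemize}
\item All singular points and cycles are hyperbolic.
\item The only saddle connections are the edges of a polycycle $\gamma$ formed by a tear $l$ and a heart, and \eqref{eq:ineq} holds. The tear and the heart lie outside each other, and the two remaining separatrices of $M$ lie inside the heart.
\item Exactly one separatrix, an unstable separatrix $u_E$ of a saddle $E$, winds onto $\gamma$ from the outside. Exactly one separatrix, a stable separatrix $s_I$ of a saddle $I$, winds onto $l$ from the inside in negative time.
\end{itemize}
The class $\TT$ consists of the local families $V=\{v_\alpha\mid\alpha\in(\mathbb R^3,0)\}$ with $v_0\in\mathbf T$ for which the splitting parameters of the three edges of $\gamma$ form a coordinate system on the base.

\medskip
\textbf{Definition.} A \emph{weak topological equivalence} between $V$ and $\tilde V$ is a map $H(\alpha,w)=(h(\alpha),H_\alpha(w))$ of the following kind. The map $h\colon(\mathbb R^3,0)\to(\mathbb R^3,0)$ is a germ of a homeomorphism, and each $H_\alpha$ is a homeomorphism of $S^2$ that takes the oriented orbits of $v_\alpha$ to those of $\tilde v_{h(\alpha)}$.

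\medskip
No continuity of $H_\alpha$ in $\alpha$ is required. Every version of moderate equivalence implies the weak one. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $f\sim g$ if $f/g\to1$. The letters $\lambda,\mu,\nu$ without an argument refer to $\alpha=0$.

\section{The monodromy maps and the connection curves}

\subsection{Preliminary remarks}

Fix $V\in\TT$. For $\alpha=0$, the tear is formed by separatrices $u_1,s_1$ of $L$. The edge from $L$ to $M$ is formed by $u_2$ and $s_M$, and the edge from $M$ to $L$ by $u_M$ and $s_2$. The remaining separatrices of $M$ are $u_0$ and $s_0$. Here $u$ means unstable and $s$ means stable. We keep these names for small $\alpha$.

Take transversals $\Gamma_1,\Gamma_2,\Gamma_3$ to the three edges, in the order listed. Choose coordinates $x,y,z$ on them that depend smoothly on $\alpha$, increase towards the exterior of $\gamma$, and vanish at the first intersections with $s_1,s_M,s_2$. Let the first intersections with $u_1,u_2,u_M$ be
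\[
x=-\eps,\qquad y=b,\qquad z=c .
\]
We may take $\alpha=(\eps,b,c)$. Near $\gamma$, an orbit passes from one transversal to the next by the rules
\begin{equation}\label{eq:rules}
\begin{aligned}
x>0&:\ y=b+D_1(x), &\qquad x<0&:\ x'=-\eps-D_0(-x),\\
y>0&:\ z=c+D_2(y), &&\\
z>0&:\ x=-\eps+D_3(z), &\qquad z<0&:\ y=b-D_4(-z).
\end{aligned}
\end{equation}
Here $D_2$ is a Dulac map of $M$, and the other $D_i$ are Dulac maps of $L$. All of them are increasing, tend to zero at zero, and depend on $\alpha$.

We need three facts, valid for all small $\alpha$.

\smallskip
(F1) By the Poincar\'e--Bendixson theorem, every separatrix of $v_0$, except for $u_E$, $s_I$ and the edges of $\gamma$, tends to a hyperbolic sink, source or cycle. This persists under perturbation. Hence only $u_1,u_2,u_M,u_E$ and $s_1,s_2,s_M,s_I$ can form connections. Let $S$ be the attractor to which $u_0$ tends, and $R$ the repeller from which $s_0$ comes. An orbit that meets $\Gamma_2$ at a small $y<0$ tends to $S$. An orbit that meets $\Gamma_3$ at a small $z<c$ comes from $R$.

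\smallskip
(F2) By \eqref{eq:ineq}, for $v_0$ the polycycle $\gamma$ attracts from the outside and $l$ repels from the inside. Fix closed curves without contact in these two basins: $C_e$ around $\gamma$ and $C_i$ inside $l$. Every orbit of $v_\alpha$ crosses each of them at most once, and $R,S$ lie between them. If $\eps>0$, an orbit that meets $\Gamma_1$ at a small $x<0$ moves inwards and crosses $C_i$. We say that it \emph{falls into the tear}.

\smallskip
(F3) The two stable separatrices of $E$ have the same backward limit set, and the two unstable separatrices of $I$ have the same forward limit set (this is observed in~\cite{IMS2}). Indeed, for $v_0$ the connected set $C_e\setminus u_E$ is covered by the disjoint open basins of repellers, so it lies in one of them. The orbits close to $u_E$ on its two sides follow the two stable separatrices of $E$ in negative time. Hence both separatrices come from this repeller, and this persists. The case of $I$ is the same.

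\subsection{Estimates of the monodromy maps}

We use the following standard result; see~\cite{MV}. In a smooth family, the Dulac map of a hyperbolic saddle with characteristic number $\rho(\alpha)$ has the form $D(x)=x^{\rho(\alpha)}(C(\alpha)+r(x,\alpha))$. Here $C>0$ is smooth, and $|r|+|x\partial_xr|+|\partial_\alpha r|=O(x^\sigma)$ for some $\sigma>0$, uniformly in small $\alpha$. Consequently, as $x\to+0$,
\begin{equation}\label{eq:dulac}
D(x)\asymp x^{\rho(\alpha)},\qquad \frac{xD'(x)}{D(x)}\to\rho(\alpha),\qquad \partial_\alpha D(x)=O\bigl(D(x)|\ln x|\bigr)
\end{equation}
uniformly in small $\alpha$.

For $c\ge0$ put
\[
j=\eps-D_3(c).
\]
If $c>0$, then $u_M$ arrives at $\Gamma_1$ at the point $x=-j$. Define the sector
\[
\Omega=\{b=0,\ c>0,\ j>0\}.
\]
Since $D_3'$ is large and $\partial_\alpha D_3$ is small, the equation $D_3(c)=\eps-j$ defines $c$ as a continuous function of $(\eps,j)$, with bounded derivatives for $j<\eps$. In the coordinates $(\eps,j)$ we have $\overline\Omega=\{0\le j\le\eps\}$, and $|\alpha|=O(\eps)$ on $\overline\Omega$. The side $\{j=\eps>0\}$, on which $c=0$, is called the \emph{heart side}. On the other side $\{j=0<\eps\}$ we have $u_2=s_M$ and $u_M=s_1$.

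For $\alpha\in\overline\Omega$, the exterior monodromy map of $\Gamma_1$ and the interior one, written in the coordinate $t=-x$, are
\[
G(x)=-\eps+D_3\bigl(c+D_2(D_1(x))\bigr),\qquad T(t)=\eps+D_0(t).
\]
Note that $G(0)=-j$. We write $G_0,T_0$ for these maps at $\alpha=0$.

Put $w=D_2(D_1(x))$. Then $D_3'(c+w)=O(w^{\lambda(\alpha)-1})$, because $c\ge0$ and $\lambda(\alpha)<1$. So \eqref{eq:dulac} gives $G'(x)=O(x^{\nu(\alpha)-1})$ and $\partial_\eps G\to-1$ as $(x,\alpha)\to0$, where $\partial_\eps$ is taken at fixed $c$. Fix $\delta>0$ so small that, on $(0,\delta]$ and for small $\alpha\in\overline\Omega$,
\begin{equation}\label{eq:der}
0<G'\le\tfrac14,\qquad \partial_\eps G\le-\tfrac34,\qquad T'\ge4 .
\end{equation}
We also require that $|\partial_\eps T-1|\le\frac12$ when the derivative is taken along any ray $j=\theta\eps$, $0\le\theta\le1$.

Extend $G$ to $x\le0$ by the constant $-j$; this extension is $C^1$. Extend $T$ to $t>\delta$ continuously, with slope $4$.

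\subsection{The connection curves}

Fix intersection points $x=x_E(\alpha)$ of $u_E$ and $x=-t_I(\alpha)$ of $s_I$ with $\Gamma_1$ that depend smoothly on $\alpha$, with $x_E,t_I\in(0,\delta)$. Set
\[
\cE_m=\{\alpha\in\overline\Omega\mid G^m(x_E)=0\},\qquad
\cJ_n=\{\alpha\in\overline\Omega\mid T^n(j)=t_I\}.
\]
In $\Omega$ and on the heart side, the union of the sets $\cE_m$ is the locus $u_E=s_1$. The union of the sets $\cJ_n$ is the locus $u_M=s_I$ in $\Omega$, and the locus $u_1=s_I$ on the heart side. The sets of each series are closed and pairwise disjoint. None of them contains the origin, so only large $m$ and $n$ matter.

\begin{lemma}\label{lem:curves}
For large $m$ and $n$ the following holds.
\begin{itemize}
\item[a)] $\cE_m$ is the graph of a continuous function $\eps(c)$, defined on a segment $[0,c_0]$ that does not depend on $m$. On it, $0<j\le4^{-m}\delta$.
\item[b)] $\cJ_n$ is an arc that meets each ray $j=\theta\eps$, $0\le\theta\le1$, exactly once. On it, $\eps\le4^{1-n}\delta$.
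\end{itemize}
\end{lemma}

\begin{proof}
a) For fixed $c$, the value $j$ increases with $\eps$. Put $\xi_m=G^m(x_E)$. By \eqref{eq:der},
\[
\partial_\eps\xi_{m+1}\le\tfrac14\max(\partial_\eps\xi_m,0)-\tfrac34 ,
\]
so $\partial_\eps\xi_m<0$ for large $m$. Moreover, $\xi_m>0$ when $j=0$, and $\xi_m\le4^{-m}\delta-j$. Hence $\xi_m$ has exactly one zero for each small $c$, and this zero is continuous in $c$.

b) Put $t_k=T^k(j)$, and let $d_k$ be the derivative of $t_k$ in $\eps$ along the ray. Then $d_0\ge0$, and $d_{k+1}\ge4d_k+\frac12$ as long as $t_k\le\delta$. So for large $n$ the function $t_n-t_I$ has a positive derivative at each of its zeros, and hence has at most one zero. It is negative near $\eps=0$, while $t_n\ge4^{n-1}\eps$. Thus the zero exists and obeys the stated bound. Being unique, it is continuous in $\theta$.
\end{proof}

By these bounds, both series are locally finite in $\{j>0\}$. Let $e_m$ and $i_n$ be the values of $\eps$ at the ends of $\cE_m$ and $\cJ_n$ on the heart side. Both sequences strictly decrease to zero. Indeed, $G^{m+1}(x_E)<0$ at $\eps=e_m$, and $T^{n+1}(j)>t_I$ at $\eps=i_n$.

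\section{Asymptotics of the sparkling saddle connections}

\subsection{The model map}

In the logarithmic chart, the map $G^{-1}$ will be modelled by the piecewise linear map
\[
f_P(X)=\frac{\lambda X+(1-\lambda)\min(X,P)}{\nu},\qquad X\ge0,\quad P>0 .
\]
It is strictly increasing and has Lipschitz constant $1/\nu$. It satisfies $f_P(X)\le X/\nu$, with equality for $X\le P$. Therefore the sequence $\nu^kf_P^k(Q)$ is constant starting from the first $k$ with $f_P^k(Q)\le P$. Denote this constant by $F(Q,P)$. The function $F$ is homogeneous of degree one and nondecreasing in both arguments, and $F(P,P)=P$.

\begin{lemma}\label{lem:kappa}
We have $F(1,\lambda)=\kappa(\lambda,\nu)$, and $\kappa(\lambda^t,\nu^t)<\kappa(\lambda,\nu)^t$ for $t>1$.
\end{lemma}

\begin{proof}
For $X\ge\lambda$ the map $f_\lambda$ equals $a(X)=(\lambda X+\lambda(1-\lambda))/\nu$. The expression under the minimum in \eqref{eq:kappa} is $\kappa_k=\nu^ka^k(1)$, and
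\[
\kappa_{k+1}-\kappa_k=\nu^k(1-\lambda)\bigl(\lambda-a^k(1)\bigr).
\]
The sequence $a^k(1)$ decreases to $\lambda(1-\lambda)/(\nu-\lambda)<\lambda$. So $\kappa_k$ is minimal at the first $k$ with $a^k(1)\le\lambda$. For this $k$ we have $\kappa_k=F(1,\lambda)$.

Let $f$ be the map $f_1$, and let $\hat f$ be the same map built from $(\lambda^t,\nu^t)$. For $X\le1$ we have $\hat f(X^t)=f(X)^t$. For $X>1$ put $u=\lambda(X-1)$. Since $\lambda<1$ and the $t$-th power is strictly convex,
\[
\nu^t\hat f(X^t)=1+(\lambda+u)^t-\lambda^t<(1+u)^t=\nu^tf(X)^t .
\]
By induction, $\hat f^k(\lambda^{-t})<f^k(\lambda^{-1})^t$ for all $k\ge1$. Take $k$ large, multiply by $\lambda^t\nu^{kt}$, and use $\kappa=\lambda F(\lambda^{-1},1)$.
\end{proof}

\subsection{The general case}

Write $\ell(x)=-\ln x$. By \eqref{eq:dulac}, on $(0,\delta]$ we have $\ell\circ G_0=\nu\ell+O(1)$ and $\ell\circ T_0^{-1}=\ell/\lambda+O(1)$. Hence the limits
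\[
\varphi_e=\lim_{r\to\infty}\nu^{-r}\,\ell\circ G_0^r,\qquad
\varphi_i=\lim_{r\to\infty}\lambda^{r}\,\ell\circ T_0^{-r}
\]
are uniform. They are continuous, differ from $\ell$ by $O(1)$, and satisfy
\[
\varphi_e\circ G_0=\nu\varphi_e,\qquad \varphi_i\circ T_0^{-1}=\varphi_i/\lambda .
\]
It follows that they are positive. They are also strictly decreasing. Indeed, by \eqref{eq:dulac} both $G_0$ and $T_0^{-1}$ are uniformly expanding in the chart $\ell$ near $\ell=+\infty$. So the orbits of two distinct points diverge in this chart, and the points cannot have the same value of $\varphi_e$, respectively $\varphi_i$. The logarithms of $\varphi_e,\varphi_i$ are the rectifying charts of~\cite{GK}.

For $\alpha\in\overline\Omega$ with $j>0$, put
\[
P=\ell(\eps),\qquad Q=\ell(j),\qquad N=\min(Q,P/\lambda).
\]
Then $P\le N\le Q$. Since $|\alpha|=O(e^{-P})$, replacing $\lambda(\alpha),\nu(\alpha)$ by $\lambda,\nu$ in a coefficient of a quantity of size $O(P)$ produces an error $O(1)$. We use this repeatedly.

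\begin{lemma}\label{lem:asym}
Let $Z\subset(0,\delta]$ be compact. The following holds uniformly as $\alpha\to0$ in $\overline\Omega\cap\{j>0\}$.
\begin{itemize}
\item[a)] If $0<t_0\le\eps$ and $t_n=T^n(t_0)\in Z$, then $\lambda^{-n}\varphi_i(t_n)\sim\min(\ell(t_0),P/\lambda)$.
\item[b)] If $x_m=G^{-m}(0)\in Z$, then $\nu^m\varphi_e(x_m)\ge(1-o(1))F(N,P)$. If in addition $Q\le P/\lambda$, then $\nu^m\varphi_e(x_m)\sim F(Q,P)$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases the number of iterates tends to infinity as $\alpha\to0$.

a) Put $N_0=\min(\ell(t_0),P/\lambda)$. From $t_{k+1}=\eps+D_0(t_k)$ we get $\ell(t_1)=\lambda N_0+O(1)$. For $k\ge1$ we have $t_k\ge\eps$, and so $\ell(t_{k+1})=\lambda\ell(t_k)+O(1)$. Summing the errors gives
\[
\ell(t_k)=\lambda^kN_0+O(1),\qquad 1\le k\le n .
\]
Fix $r$. As $\alpha\to0$, the map $T^{-r}$ tends to $T_0^{-r}$ uniformly on $Z$. So for $\alpha$ small enough, depending on $r$, we have $\ell(t_{n-r})=\lambda^{-r}\varphi_i(t_n)+O(1)$, with the constant independent of $r$. Therefore $\lambda^nN_0=\varphi_i(t_n)+O(\lambda^r)$. Since $r$ is arbitrary, the claim follows.

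b) Let $x_k=G^{-k}(0)$, $0\le k\le m$. The equation $G(x_{k+1})=x_k$ means that
\[
D_2(D_1(x_{k+1}))=D_3^{-1}(x_k+\eps)-D_3^{-1}(\eps-j).
\]
By \eqref{eq:dulac}, the derivative of $D_3^{-1}$ at a point $u$ is $\asymp u^{1/\lambda(\alpha)-1}$. Hence the right-hand side is
\[
\asymp\int_{\eps-j}^{x_k+\eps}u^{1/\lambda(\alpha)-1}\,du\asymp(x_k+j)(x_k+\eps)^{1/\lambda(\alpha)-1}.
\]
The left-hand side is $\asymp x_{k+1}^{\lambda(\alpha)\mu(\alpha)}$. Raise both sides to the power $\lambda(\alpha)$ and take logarithms. With $X_k=\ell(x_k)$ and $X_0=+\infty$, we obtain the key relation
\begin{equation}\label{eq:key}
\nu(\alpha)X_{k+1}=\lambda(\alpha)\min(X_k,Q)+(1-\lambda(\alpha))\min(X_k,P)+O(1).
\end{equation}

Put $Y_k=\min(X_k,N)$, so that $Y_0=N$ and $Y_k\le P/\lambda$. Then \eqref{eq:key} gives $X_{k+1}\ge f_P(Y_k)-O(1)$. Since $f_P(Y_k)\le N$, also $Y_{k+1}\ge f_P(Y_k)-O(1)$. As $f_P$ is an increasing contraction,
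\begin{equation}\label{eq:Y}
Y_k\ge f_P^k(N)-O(1),\qquad 0\le k\le m .
\end{equation}
If $Q=N$, all these inequalities are equalities up to $O(1)$.

Fix $r$. As in part a), for $\alpha$ small enough $X_{m-r}=\nu^r\varphi_e(x_m)+O(1)$, with the constant independent of $r$. This quantity stays bounded while $P\to\infty$. So $Y_{m-r}=X_{m-r}$, and $f_P^{m-r}(N)\le P$ by \eqref{eq:Y}. Consequently,
\[
F(N,P)=\nu^{m-r}f_P^{m-r}(N)\le\nu^m\bigl(\varphi_e(x_m)+O(\nu^{-r})\bigr),
\]
with equality if $Q=N$. Again $r$ is arbitrary.
\end{proof}

\subsection{Intersections of the connection curves}

Put
\[
\beta_e=\varphi_e(x_E(0)),\qquad \beta_i=\varphi_i(t_I(0)),\qquad \tau=\frac{\ln(\beta_i/\beta_e)}{\ln\nu}.
\]
Up to sign, $\tau$ is the phase shift mentioned in the introduction.

\begin{lemma}\label{lem:thresholds}
For every $\eta>0$ and all sufficiently large $n$:
\begin{itemize}
\item[a)] $e_m<i_n$ if $m>An+\tau+\eta$, and $e_m>i_n$ if $m<An+\tau-\eta$;
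\item[b)] $\cE_m\cap\cJ_n\ne\varnothing$ if $m>An+\tau-K+\eta$, and $\cE_m\cap\cJ_n=\varnothing$ if $m<An+\tau-K-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:asym}a with $t_0=j$,
\begin{equation}\label{eq:N}
N\sim\beta_i\lambda^{-n}\quad\text{uniformly on }\cJ_n\cap\{j>0\}.
\end{equation}
On the heart side $Q=P=N$. Hence $\ell(i_n)\sim\beta_i\lambda^{-n}$, and $\ell(e_m)\sim\beta_e\nu^m$ by Lemma~\ref{lem:asym}b. This proves a), which is known from~\cite{GK}.

Let $\alpha\in\cE_m\cap\cJ_n$. Then $x_m=x_E$. Since $P\ge\lambda N$, we have $F(N,P)\ge F(N,\lambda N)=\kappa N$. Lemma~\ref{lem:asym}b and \eqref{eq:N} give
\[
\beta_e\nu^m\ge(1-o(1))\,\kappa\beta_i\lambda^{-n},
\]
that is, $m\ge An+\tau-K-o(1)$. This proves the second half of b).

For the first half, recall that the arc $\cJ_n$ joins the sides $j=\eps$ and $j=0$. So it contains a point $\alpha_n$ with $j=\eps^{1/\lambda}$. At this point $Q=N=P/\lambda$, and $F(Q,P)=\kappa N$. Let $k$ be the largest index with $x_k\le x_E$ at $\alpha_n$. Then $G(x_E)<x_k\le x_E$, so $x_k$ lies in a compact set independent of $n$. By Lemma~\ref{lem:asym}b and \eqref{eq:N},
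\[
\nu^k\varphi_e(x_E)\le\nu^k\varphi_e(x_k)\sim\kappa\beta_i\lambda^{-n},
\]
that is, $k\le An+\tau-K+o(1)$.

Thus $m>An+\tau-K+\eta$ implies $m>k$. Since $G(x_E)<x_k$, we get $G^m(x_E)<0$ at $\alpha_n$. At the end of $\cJ_n$ where $j=0$, we have $G^m(x_E)>0$. Therefore $G^m(x_E)$ vanishes somewhere on $\cJ_n$.
\end{proof}

\section{Description of the base homeomorphism}

A weak equivalence need not respect the names of saddles and separatrices, nor the numbers of turns. So we have to recognize $\Omega$ and its curves from individual phase portraits.

\subsection{Hearts and essential connections}

\textbf{Definition.} A pair of connections $X\to Y\to X$ between two distinct saddles is a \emph{heart} if the remaining separatrices of $X$ and those of $Y$ start on opposite sides of the closed curve formed by the pair.

\medskip
\textbf{Definition.} A connection $X\to Y$ between two distinct saddles is \emph{essential} if the two stable separatrices of $X$ have different backward limit sets and the two unstable separatrices of $Y$ have different forward limit sets.

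\medskip
Both notions are invariant under orbital topological equivalence. By (F1), any pair of opposite connections of $v_\alpha$ joins $L$ and $M$. By (F1) and (F3), so does any essential connection.

Let $\alpha\in\Omega$. Then $s_2$ and $s_0$ come from $R$, while $s_1$ crosses $C_e$ in negative time. Further, $u_0$ tends to $S$, while $u_1$ and $u_M$ fall into the tear. So $u_2=s_M$ is an essential connection. It is the only connection between $L$ and $M$, and there are no separatrix loops.

\begin{lemma}\label{lem:top}
Let $\alpha$ be small.
\begin{itemize}
\item[a)] The field $v_\alpha$ has a heart if and only if $b=c=0$.
\item[b)] If $\eps>0$ and $v_\alpha$ has an essential connection, then $b\le0\le c$ and $bcj=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first claim that if $b>0$ or $c<0$, then $s_M$ comes from $R$, or $u_M=s_M$, or $u_M$ tends to $S$. If $b>0$, then $s_M$ comes from the point $z_*=-D_4^{-1}(b)$ of $\Gamma_3$. The three cases are $z_*<c$, $z_*=c$ and $z_*>c$. If $b\le0$ and $c<0$, then $u_M$ arrives at $\Gamma_2$ at $y=b-D_4(-c)<0$ and tends to $S$. This proves the claim.

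None of the three cases is compatible with a pair of opposite connections between $L$ and $M$. Since $s_0$ comes from $R$ and $u_0$ tends to $S$, none is compatible with an essential connection either. So $b\le0\le c$ whenever $v_\alpha$ has a heart or an essential connection.

a) The ``if'' part is clear. Suppose that there is a heart. At $M$, the pair $(s_M,u_M)$ bounds a hyperbolic sector on the side of positive coordinates. The same is true of the pairs $(s_1,u_2)$ and $(s_2,u_1)$ at $L$. Hence the heart passes through $L$ along $(s_1,u_1)$ or along $(s_2,u_2)$.

In the first case $u_1$ reaches $M$, which requires $\eps<0$. But then, by \eqref{eq:rules}, $u_M$ can meet $\Gamma_1$ only at points $x>0$, so $u_M\ne s_1$. Thus $u_2=s_M$ and $u_M=s_2$. The first equality excludes $b<0$, for which $u_2$ tends to $S$. The second excludes $c>0$, for which $s_2$ comes from $R$.

b) The separatrix $u_1$ falls into the tear. So a connection from $L$ to $M$ must be $u_2=s_M$, and then $b=0$.

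Suppose that $u_M$ ends at $L$ and $c>0$. If $j>0$, then $u_M$ falls into the tear, which is impossible. If $j<0$, then $u_M$ arrives at $\Gamma_2$ at $y=b+D_1(-j)$. For $y<0$ it tends to $S$, and for $y=0$ it is a loop of $M$. For $y>0$ it returns to $\Gamma_3$ at a point $z>c$. By monotonicity, all its later crossings then have positive coordinates. They stay near $\gamma$, because the exterior monodromy map sends $\delta$ to a smaller value. So $u_M$ never ends at $L$ when $j<0$. Hence $j=0$.
\end{proof}

\subsection{The image of the sector}

\begin{lemma}\label{lem:base}
Let $H$ be a weak equivalence between $V,\tilde V\in\TT$. Then, near the origin, $h$ maps $\Omega$ onto $\tilde\Omega$ and the heart side onto the heart side. For $\alpha\in\Omega$, the map $H_\alpha$ takes $u_1,u_M,s_1$ to $\tilde u_1,\tilde u_M,\tilde s_1$. There are integers $p,s$ such that, for all large $m,n$,
\begin{equation}\label{eq:preserved}
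e_m<i_n\iff\tilde e_{m+p}<\tilde\imath_{n+s},\qquad
\cE_m\cap\cJ_n\ne\varnothing\iff\tilde\cE_{m+p}\cap\tilde\cJ_{n+s}\ne\varnothing .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the heart side.} By Lemma~\ref{lem:top}a, $h$ preserves the line $b=c=0$. On this line, consider the connections between a vertex of the heart and a third saddle. For $\eps=0$ there are none. For $\eps<0$ there are none either: by \eqref{eq:rules}, $u_1$ forever circles around $\gamma$, and $s_1$ forever circles inside the tear in negative time. For $\eps>0$, such a connection enters the heart exactly at the points $e_m$, and leaves it exactly at the points $i_n$.

So $h$ maps the heart side onto the heart side, preserving the order. For some $p,s$ and all large $m,n$ we have $h(e_m)=\tilde e_{m+p}$ and $h(i_n)=\tilde\imath_{n+s}$. This gives the first equivalence in \eqref{eq:preserved}.

\smallskip
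\emph{Step 2: the sector.} For small $r$, the set $U=h(\Omega\cap\{\eps<r\})$ is connected. The corresponding fields have an essential connection, no loops, and no pair of opposite connections. Since there are no loops, $\tilde\eps\ne0$ on $U$. Since $\overline U$ contains points of the heart side, $\tilde\eps>0$ on $U$. Since there are no opposite connections, $U$ misses the curves $\tilde b=\tilde c=0$ and $\tilde b=\tilde\jmath=0$.

By Lemma~\ref{lem:top}b, $U$ lies in the union of the following four subsets of $\{\tilde\eps>0,\ \tilde c\ge0\}$:
\[
\tilde\Omega,\qquad\{\tilde b=0,\ \tilde\jmath<0\},\qquad\{\tilde b<0,\ \tilde\jmath=0\},\qquad\{\tilde b<0,\ \tilde c=0\}.
\]
They are disjoint and closed in their union, so $U$ lies in one of them. The second and the third are excluded, because their closures miss the heart side.

Suppose that $U$ lies in the fourth set. Take a point of $\overline\Omega$ with $j=0$ and $0<\eps<r$. Its field has a pair of opposite connections and no heart. Its image therefore satisfies $\tilde c=0$, $\tilde b<0$, $\tilde\eps\ge0$. At such a point $\tilde u_2$ tends to $\tilde S$, and $\tilde u_1$ is a loop or falls into the tear. So there is no connection from $\tilde L$ to $\tilde M$, a contradiction. Thus $U\subset\tilde\Omega$. The same argument applies to $h^{-1}$.

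\smallskip
\emph{Step 3: the separatrices.} For $\alpha\in\Omega$, the map $H_\alpha$ takes the unique essential connection to the unique essential connection. Hence it respects the names $L,M,u_2,u_1,s_0$. The separatrix $s_1$ is the only stable separatrix of $L$ whose backward limit set differs from that of $s_0$. The orbits that pass on one side of the essential connection arrive along $s_1$ and leave along $u_M$. So the names $s_1$ and $u_M$ are respected too.

\smallskip
\emph{Step 4: the curves.} A point of $\Omega$ belongs to $\bigcup\cE_m$ if and only if $s_1$ is a connection. It belongs to $\bigcup\cJ_n$ if and only if $u_M$ is a connection. By Steps 1 and 3, $h$ preserves both unions in $\{j>0\}$.

Let $\alpha\in\cE_m\cap\cJ_n$, with $m,n$ large. By Lemma~\ref{lem:curves}, the subarcs of $\cE_m$ and $\cJ_n$ between the heart side and $\alpha$ lie in $\{j>0\}$ and are close to the origin. Their images are connected subsets of $\bigcup\tilde\cE_{k}$ and $\bigcup\tilde\cJ_{k}$ that contain $\tilde e_{m+p}$ and $\tilde\imath_{n+s}$, respectively. Each series consists of disjoint closed sets and is locally finite in $\{\tilde\jmath>0\}$. So the images lie in $\tilde\cE_{m+p}$ and $\tilde\cJ_{n+s}$, and these two curves meet at $h(\alpha)$. The converse follows by applying the same argument to $h^{-1}$.
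\end{proof}

\section{The new invariants}

\subsection{Weak equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The level curves of $A$ have the form $\{(\lambda^t,\nu^t)\mid t>0\}$. By Lemma~\ref{lem:kappa}, $K$ strictly increases with $t$.

Let $V$ and $\tilde V$ be weakly equivalent. Combine \eqref{eq:preserved} with Lemma~\ref{lem:thresholds} for both families. Fix $\eta>0$. For large $n$, no integer $m$ can lie between
\[
An+\tau\quad\text{and}\quad\tilde A(n+s)+\tilde\tau-p
\]
at a distance greater than $\eta$ from both numbers. The same holds for the numbers
\[
An+\tau-K\quad\text{and}\quad\tilde A(n+s)+\tilde\tau-p-\tilde K .
\]
The first statement forces $A=\tilde A$. Put $\tau'=\tilde\tau+As-p$.

Suppose that $A$ is irrational. Then the numbers $m-An$ with $m\in\mathbb Z$ and $n>n_0$ are dense in $\mathbb R$, for every $n_0$. Hence $\tau=\tau'$ and $\tau-K=\tau'-\tilde K$, so $K=\tilde K$.

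Suppose that $A$ is rational with denominator $q$. Then these numbers fill $\frac1q\mathbb Z$. Hence $|\tau-\tau'|\le1/q$ and $|(\tau-K)-(\tau'-\tilde K)|\le1/q$, so $|K-\tilde K|\le2/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:K}, $A=\tilde A$ and $K=\tilde K$. By the monotonicity of $K$, these two numbers determine $\lambda$ and $\nu$, and hence $\mu=\nu/\lambda^2$.
\end{proof}

\subsection{Equivalences continuous at the limit points of separatrices}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Since $A=\tilde A$, it suffices to prove that $\lambda=\tilde\lambda$. We show that the continuity of $H$ turns \eqref{eq:key} into a functional equation.

Take $\eta>0$ with $1+\eta<\min(\lambda^{-1},\nu)$, and put
\[
W=\{\alpha\in\Omega\mid Q<(1+\eta)P\}.
\]
The sets $W\cap\{\eps<r\}$ are connected. On $W$ we have $N=Q$ and $f_P(Q)\le P$, so
\begin{equation}\label{eq:mean}
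F(Q,P)=\lambda Q+(1-\lambda)P .
\end{equation}
Fix a similar set $\tilde W$ for $\tilde V$. We will decrease $\eta$ when needed. Below, $\tilde P,\tilde Q,\tilde N$ are evaluated at $h(\alpha)$, and all asymptotic relations refer to $\alpha\to0$ in $W$.

\smallskip
\emph{Step 1: the separatrix $u_1$.} The function $\varphi_i$ identifies the set of orbits of $v_0$ that wind onto $l$ in negative time with the circle $\mathbb R_+/\lambda^{\mathbb Z}$. The map $H_0$ takes $l$ to $\tilde l$. So it induces a homeomorphism $\mathbb R_+/\lambda^{\mathbb Z}\to\mathbb R_+/\tilde\lambda^{\mathbb Z}$. Let $g\colon\mathbb R_+\to\mathbb R_+$ be a lift of this homeomorphism. Then $\ln g(X)$ is a uniformly continuous function of $\ln X$.

Let $\alpha_k\to0$ in $W$. The separatrix $u_1$ of $v_{\alpha_k}$ meets $\Gamma_1$ at a point $w_k$ whose $t$-coordinate lies in a fixed compact subset of $(0,\delta]$. Passing to a subsequence, assume that $w_k\to w$. By Lemma~\ref{lem:asym}a with $t_0=\eps$, the class of $P(\alpha_k)$ in $\mathbb R_+/\lambda^{\mathbb Z}$ tends to the class of the orbit of $w$.

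The point $(0,w)$ belongs to $\overline{\operatorname{Sep}V}$, so $H_{\alpha_k}(w_k)\to H_0(w)$. By Lemma~\ref{lem:base}, the points $H_{\alpha_k}(w_k)$ lie on $\tilde u_1$. Follow the orbits of these points for a bounded time until they meet $\tilde\Gamma_1$, and apply Lemma~\ref{lem:asym}a to $\tilde V$. We see that the class of $\tilde P$ tends to the class of the orbit of $H_0(w)$.

This shows that $\ln(\tilde P/g(P))\to0$ modulo $\ln\tilde\lambda$. The function $\ln(\tilde P/g(P))$ is continuous on the connected sets $W\cap\{\eps<r\}$, so it tends to a fixed multiple of $\ln\tilde\lambda$. Changing the lift, we obtain
\begin{equation}\label{eq:gP}
\tilde P\sim g(P).
\end{equation}
In particular, $g$ is increasing, and $g(X/\lambda)=g(X)/\tilde\lambda$.

\smallskip
\emph{Step 2: the separatrix $u_M$.} The same argument with $t_0=j$ gives $\tilde N\sim\tilde\lambda^dg(Q)$ for some integer $d$. Since $h$ is continuous and preserves the heart side, for every small $\eps$ there is a point of $W$ with this value of $\eps$ such that
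\begin{equation}\label{eq:near}
Q-P<1,\qquad\tilde Q-\tilde P<1 .
\end{equation}
Comparing with \eqref{eq:gP} at these points, we get $d=0$.

By the uniform continuity of $g$ in the logarithmic chart, for small $\eta$ and small $\alpha\in W$ the ratio $\tilde N/\tilde P$ is as close to $1$ as we wish. Hence $\tilde N=\tilde Q$, $h(\alpha)\in\tilde W$, and
\begin{equation}\label{eq:gQ}
\tilde Q\sim g(Q).
\end{equation}

\smallskip
\emph{Step 3: the separatrix $s_1$.} The function $\varphi_e$ identifies the set of orbits of $v_0$ that wind onto $\gamma$ with $\mathbb R_+/\nu^{\mathbb Z}$. Repeat Step 1 for $s_1$, using Lemma~\ref{lem:asym}b. For a suitable lift $g_e$ of the circle homeomorphism induced by $H_0$, we get
\[
\tilde F(\tilde Q,\tilde P)\sim g_e(F(Q,P)).
\]
At the points \eqref{eq:near}, this relation and \eqref{eq:gP} show that $g_e(X)\sim g(X)$ as $X\to\infty$. Now \eqref{eq:mean}, \eqref{eq:gP} and \eqref{eq:gQ} give
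\[
g(\lambda Q+(1-\lambda)P)\sim\tilde\lambda g(Q)+(1-\tilde\lambda)g(P),\qquad P\to\infty,\quad P<Q<(1+\eta)P .
\]
Replace $(Q,P)$ by $\lambda^{-n}(Q,P)$, use $g(X/\lambda)=g(X)/\tilde\lambda$, and let $n\to\infty$. We arrive at the exact equation
\begin{equation}\label{eq:jensen}
g(\lambda Q+(1-\lambda)P)=\tilde\lambda g(Q)+(1-\tilde\lambda)g(P),\qquad 0<P<Q<(1+\eta)P .
\end{equation}

\smallskip
\emph{Step 4: the functional equation.} Equation \eqref{eq:jensen} is of Jensen type, and we treat it in the classical way. Given $P_0>0$, integrate it in $Q$ over a segment $[Q_1,Q_2]\subset(P_0,(1+\eta)P_0)$. For $P$ near $P_0$,
\[
(1-\tilde\lambda)(Q_2-Q_1)\,g(P)=\frac1\lambda\int_{\lambda Q_1+(1-\lambda)P}^{\lambda Q_2+(1-\lambda)P}g(X)\,dX-\tilde\lambda\int_{Q_1}^{Q_2}g(X)\,dX .
\]
So $g$ is $C^1$-smooth. Differentiate \eqref{eq:jensen} in $Q$ and let $Q\to P$. This gives $\lambda g'(P)=\tilde\lambda g'(P)$ for all $P>0$. Since $g$ is not constant, $\lambda=\tilde\lambda$.
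\end{proof}

\end{document}
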